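\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,bm}

\def\bfB{{\bf B}}
\def\bfG{{\bf G}}
\def\bfV{{\bf V}}
\def\bfa{{\bf a}}
\def\bfb{{\bf b}}
\def\bfe{{\bf e}}
\def\bfq{{\bf q}}
\def\bfv{{\bf v}}
\def\bfx{{\bf x}}
\def\bfxi{{\bm\xi}}
\def\Ga{{\Gamma}}
\def\la{{\lambda}}
\def\ep{{\epsilon}}
\def\p{{\partial}}
\def\av#1{\langle#1\rangle}
\def\re#1{(\ref{#1})}
\def\wl{w_{\rm lin}}

\begin{document}

\title{Nonlinear magnetohydrodynamic stability at finite amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability criterion $W>0$ of M.~B. Isichenko [Phys.\ Rev.\ Lett.\
Vol.~80, P.~972 (1998)] is carried from the second variation to finite
amplitude for a compressible, stratified, conducting fluid with
field-aligned flow.  The new criterion is a variational problem for a
single field line.  It yields an a priori estimate, uniform in time,
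for three-dimensional perturbations.  For planar and axisymmetric
poloidal equilibria it is necessary as well as sufficient for the
energy to give such an estimate, and its small-amplitude limit is
$W>0$.  An example shows that $W>0$ alone does not imply Lyapunov
stability.
\end{abstract}

\maketitle

Stability in ideal magnetohydrodynamics (MHD) is usually judged by the
sign of a quadratic form, that of Bernstein {\em et al.}\ \cite{BFKK}
for a static equilibrium or of Frieman and Rotenberg \cite{FR} for a
moving one.  Following Arnold \cite{Arnold}, Isichenko \cite{Isichenko}
restricted the energy to an invariant ``sheet'' in phase space and
proposed that a positive second variation there, $W>0$, ensures
nonlinear stability.  He noted that no a priori estimate supported this
in three dimensions.  Later forms of the method
\cite{Hameiri,VMI3,AMP,ZBQ} also stop at the second variation.

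In infinitely many dimensions a positive second variation need not make
a potential well \cite{BM}, so an estimate is indispensable.  Estimates
are known for perturbations that keep a symmetry of the equilibrium
\cite{HMRW,VMI2}.  In three dimensions they are known for minimizers of
the energy at fixed helicity \cite{Woltjer}, for unmagnetized
atmospheres \cite{Andrews}, and near a uniform field, where dispersion
or viscosity helps \cite{uniform}.  A separate line of work follows
thin flux tubes through a static plasma \cite{Cowley,Ham}, or
rearranges straight tubes in a plane \cite{Hosking}, and finds that
linearly stable states can be metastable.  These calculations describe
particular motions and do not bound the others.

Here we show that the energy of one displaced field line, with a term
added for its circulation, bounds all motions on the sheet.  There are
four results.  (I) is an a priori estimate for equilibria with nested
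flux surfaces and parallel flow, with no symmetry assumed.  (II) shows
that its hypothesis is optimal when there is an ignorable coordinate.
(III) shows, in the same class, what $W>0$ does imply.  (IV) is an
equilibrium with $W>0$ that is Lyapunov unstable.  To our knowledge all
four are new.  The use of the equilibrium pressure as a potential for
individual paths is borrowed from Brenier \cite{Brenier} and from the
flux tube models, the circulation on each line from Hameiri
\cite{Hameiri}, and the closed form $\bfG$ below from Hilbert's
invariant integral.

We consider the equations
\begin{gather}
\rho(\p_t\bfv+\bfv\cdot\nabla\bfv)=-\nabla p+(\nabla\times\bfB)\times\bfB
 -\rho\nabla\phi,\nonumber\\
\p_t\bfB=\nabla\times(\bfv\times\bfB),\quad\nabla\cdot\bfB=0,\label{mhd}\\
\p_ts+\bfv\cdot\nabla s=0,\quad\p_t\rho+\nabla\cdot\rho\bfv=0\nonumber
\end{gather}
in a compact, possibly periodic, domain $\Omega$, with $\bfv$ and $\bfB$
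tangent to the walls.  Put $\tau=1/\rho$ and $\bfb=\tau\bfB$.  The
specific internal energy $e(\tau,s)\ge0$ is smooth, with $p=-e_\tau>0$,
$e_{\tau\tau}>0$ and $e_s>0$.  The energy is
$$
H=\int\rho\,(\bfv^2/2+e+\phi)+\bfB^2/2 .
$$
Integrals are over $\Omega$ unless marked, the subscript 0 denotes a
smooth equilibrium with $\rho_0>0$, and $C$ stands for various
constants.

The variation of Ref.~\cite{Isichenko} moves $\rho$, $s$ and $\bfB$ with
a displacement $\bfxi$.  It changes the one-form $\bfv\cdot d\bfx$ by
$-L_{\bfxi}(\bfv\cdot d\bfx)+i_\bfb d\zeta+\alpha\,ds+d\beta$, where $L$
is the Lie derivative and the one-form $\zeta$ and scalars
$\alpha,\beta$ are arbitrary.  Pulling back and integrating, we find
that the sheet through the equilibrium consists of the states
\begin{gather}
\tau\circ X=\tau_0\det\nabla X,\quad s\circ X=s_0,\quad
\bfb\circ X=\bfb_0\cdot\nabla X,\label{frozen}\\
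X^*(\bfv\cdot d\bfx)=\bfv_0\cdot d\bfx+i_{\bfb_0}d\zeta+\alpha\,ds_0+d\beta,
\label{sheet}
\end{gather}
with $X$ a diffeomorphism of $\Omega$ isotopic to the identity.  Smooth
solutions stay on their sheet, because Eqs.~\re{mhd} are the case
$\bfxi=\bfv$, $\zeta=\bfB\cdot d\bfx$, $\alpha=e_s$ of the variation.

Let $\Omega$ be a toroidal shell with coordinates
$(\psi_0,\vartheta,y)$, the last two periodic.  Let $\bfB_0\ne0$ be
tangent to the surfaces $\psi_0={\rm const}$, and let
\begin{gather*}
s_0=S(\psi_0),\qquad\bfv_0=\la(\psi_0)\,\bfb_0,\\
e_0+p_0\tau_0+\phi+\bfv_0^2/2=K(\psi_0).
\end{gather*}
The Alfv\'en Mach number $|\la|\sqrt{\tau_0}$ is assumed less than one.
With $\Pi=p_0+\bfB_0^2/2$ and $\bfG_0=(1-\la^2\tau_0)\bfB_0$, force
balance reads
\begin{equation}
\bfb_0\cdot\nabla\bfG_0=\tau_0\nabla\Pi+\nabla\phi .
\label{balance}
\end{equation}
It follows that
$\bfb_0\times(\nabla\times\bfG_0)=(e_sS'-K'-\la\la'\bfb_0^2)\nabla\psi_0$,
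so $\nabla\psi_0\cdot\nabla\times\bfG_0=0$.  Hence $\bfG_0$ extends from
each surface $\psi_0=\psi$ to a curl-free field $\bfG(\bfx,\psi)$ on all
of $\Omega$.  Indeed, if
$\bfG_0\cdot d\bfx=G_1d\psi_0+G_2d\vartheta+G_3dy$, we may take
$$
\bfG\cdot d\bfx=G_2\,d\vartheta+G_3\,dy+d\,[(\psi_0-\psi)G_1],
$$
with the coefficients evaluated at $(\psi,\vartheta,y)$.

A perturbed state carries the label $\psi=\psi_0\circ X^{-1}$.  Fix a
continuous $\mu(\psi)$ with $\la^2\tau_0<\mu<1$, and call the state
{\em admissible\/} if
\begin{equation}
\la(\psi)^2\,\tau\le\mu(\psi)
\label{adm}
\end{equation}
everywhere.  This is a lower bound on the density, and it is void for a
static equilibrium.  In fixed units, we measure perturbations by
\begin{gather*}
D(\bfx,\tau,\psi)=[\psi-\psi_0(\bfx)]^2+[\sqrt\tau-\sqrt{\tau_0(\bfx)}\,]^2,\\
N=\int\rho\,|\bfv-\bfv_0|^2+|\bfB-\bfB_0|^2+\rho D .
\end{gather*}
Since $\rho D=\rho(\psi-\psi_0)^2+(\sqrt{\rho/\rho_0}-1)^2$, the quantity
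$N$ controls the velocity, field, entropy and density.

Our starting point is an identity, obtained by completing two squares.
With $S$, $\la$, $K$ and $\bfG$ evaluated at the label $\psi$,
\begin{align}
P&\equiv\frac{\bfv^2}2+e(\tau,S)+\Pi\tau+\phi+\frac{\bfb^2}{2\tau}
 -\la\bfv\cdot\bfb-\bfG\cdot\bfb-K\nonumber\\
&=\frac{|\bfv-\la\bfb|^2}2+\frac{1-\la^2\tau}{2\tau}
 \left|\bfb-\frac{\tau\bfG}{1-\la^2\tau}\right|^2+M,
\label{P}
\end{align}
where
\begin{equation}
M(\bfx,\tau,\psi)=e(\tau,S)+\Pi\tau+\phi
 -\frac{\tau\bfG^2}{2(1-\la^2\tau)}-K .
\label{M}
\end{equation}
Where $D=0$, substitution gives $M=M_\tau=0$, and Eq.~\re{balance} with
$\nabla\times\bfG=0$ gives $\nabla M=0$.  Differentiating
$M(\bfx,\tau_0,\psi_0)=0$ then gives $M_\psi=0$.  Thus $M=O(D)$ for
small $D$.  Since also $M\ge-C(1+\tau)$ under \re{adm},
\begin{equation}
M\ge-CD .
\label{Mlow}
\end{equation}

The functions $\bfG/(1-\la^2\tau)$ and $\la\sqrt\tau$ differ from their
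equilibrium values, $\bfB_0$ and $\la(\psi_0)\sqrt{\tau_0}$, by at most
$C\sqrt{\rho D}$.  For $\tau\le4\tau_0$ this holds because they are
Lipschitz in $(\psi,\sqrt\tau)$.  For $\tau>4\tau_0$ it holds because
they are bounded and $\rho D\ge1/4$.  Writing
$\sqrt\rho\,\la\bfb=\la\sqrt\tau\,\bfB$, we deduce from
Eqs.~\re{P} and \re{Mlow} that, for admissible states,
\begin{equation}
N\le C\int\rho P+C\int\rho D .
\label{garding}
\end{equation}
The same comparison gives $\int\rho P\le CN$, with $C$ now depending on
$\max\rho$.

Next we decompose the energy into field lines.  Parameterize an
equilibrium line by $d\Ga_0/d\sigma=\bfb_0(\Ga_0)$, and let
$\av{\cdot}$ be the average over $\sigma$.  The flow of $\bfb_0$
preserves mass, so Birkhoff's theorem gives
$\int\rho_0f=\int\rho_0\av f$ for bounded $f$.  By Eq.~\re{frozen}, the
displaced line $\Ga=X\circ\Ga_0$ has tangent $\Ga'=\bfb(\Ga)$.  Put
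$\bfV=\bfv(\Ga)$.  Then
\begin{equation}
\av{\bfV\cdot\Ga'}=c\equiv\la\av{\bfb_0^2},\qquad
\av{\bfG\cdot\Ga'}=\av{\bfG_0\cdot\bfb_0}.
\label{inv}
\end{equation}
The first relation comes from contracting Eq.~\re{sheet} with $\bfb_0$.
The second is Stokes' theorem on the strip swept out between $\Ga_0$ and
$\Ga$, whose ends have bounded length.

Define the action of a line by
\begin{equation}
A[\Ga,\tau]=\Big\langle e(\tau,S)+\Pi(\Ga)\,\tau+\phi(\Ga)
 +\frac{\Ga'^2}{2\tau}\Big\rangle+\frac{c^2}{2\av{\Ga'^2}},
\label{A}
\end{equation}
and let $A_0$ be its equilibrium value and $\Lambda=c/\av{\Ga'^2}$.  The
integral $\int\rho\,\Pi\tau=\int\Pi$ is the same for all states.  Adding
it to $H$ and using Eq.~\re{inv}, we obtain on the sheet the exact
formulas
\begin{equation}
H-H_0=\int\rho P
=\int\rho_0\Big[A-A_0+\tfrac12\av{|\bfV-\Lambda\Ga'|^2}\Big].
\label{H}
\end{equation}
Likewise,
\begin{equation}
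A-A_0=\av P\quad\hbox{with}\quad\bfv=\Lambda\Ga',\ \ \bfb=\Ga' .
\label{AP}
\end{equation}

We now forget that $\Ga$ and $\tau$ come from the same map $X$.  A
{\em trial pair\/} for the line $\Ga_0$ consists of a Lipschitz curve
$\Ga(\sigma)$ in $\Omega$, homotopic to $\Ga_0$ along paths of bounded
length, and a measurable admissible $\tau(\sigma)$ bounded away from 0
and $\infty$.  The averages are required to exist, with
$\av{\Ga'^2}>0$.  If $\Ga_0$ is closed, the pair and the homotopy have
its period.  Equation \re{AP} holds for every trial pair.  Set
\begin{equation}
w=\inf\frac{A-A_0}{\av D},
\label{w}
\end{equation}
the infimum being over all lines and all trial pairs with $\av D>0$.  If
$\av D=0$, then $A\ge A_0$ by Eqs.~\re{Mlow} and \re{AP}.  Therefore
Eq.~\re{H} gives $H-H_0\ge w\int\rho D$, and Eq.~\re{garding} completes
the proof of our first result.

(I) {\em If $w>0$, every admissible state on the sheet satisfies
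\begin{equation}
N\le C\,(H-H_0).
\label{estimate}
\end{equation}
A smooth solution starting from such a state obeys $N(t)\le CN(0)$ at
every time at which it is admissible.  The last constant depends only on
the equilibrium, $\mu$, and the largest initial density.}

Two extensions come at no cost.  First, Eq.~\re{AP} shows that
$w\ge\inf M/D$.  Hence the pointwise inequality
\begin{equation}
M\ge\kappa D\quad\hbox{for some }\kappa>0
\label{explicit}
\end{equation}
on the admissible set is an explicit sufficient condition.  Under it the
perturbation need not lie on the sheet.  It is enough that the initial
state have a label $\psi$, in the range of $\psi_0$, with
$\bfB\cdot\nabla\psi=0$ and $s=S(\psi)$.  The averages in Eq.~\re{inv}
are then still constant in time, so $\int\rho P$ is conserved, and it
bounds $N$ by Eqs.~\re{garding} and \re{explicit}.

Second, for a static equilibrium (I) has no side condition and survives
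shocks.  Suppose that $X$ is bi-Lipschitz in space and Lipschitz in
time, that $H$ does not increase, and that Eq.~\re{frozen} holds with
$s\circ X\ge s_0$.  The circulation is not needed, and the extra entropy
only increases $e$.  Thus Eq.~\re{estimate} persists.

It may seem wasteful to let every line move independently.  For a broad
class nothing is lost.  Let $\Omega$ be swept out by a plane annulus (or
periodic strip) $\Sigma$, through periodic translation or rotation about
an axis.  Let $y$ be the ignorable coordinate and $R\,dy$ its length
element.  Suppose the equilibrium is independent of $y$ and $\bfB_0$ is
tangent to $\Sigma$.  The field lines are then closed, and we choose
$\vartheta$ modulo 1 so that $\bfb_0=\nu(\psi_0)\p_\vartheta$.  Assume
that $S'$ and $\nu'$ never vanish together.  We call such equilibria
{\em symmetric}.  Examples are the Z pinch with a central rod, a shell of
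closed lines around a levitated dipole, and the magnetized atmosphere.
The perturbations remain three-dimensional.

(II) {\em For a symmetric equilibrium,
\begin{equation}
w=\inf\frac{H-H_0}{\int\rho D}
\label{exact}
\end{equation}
over smooth admissible states on the sheet.  The infimum is unchanged if
$N$ is required to be less than any given positive number.
Consequently, estimate \re{estimate} holds for small $N$ if and only if
$w>0$, and then it holds for all $N$.  The equilibrium is a local
minimum of the energy in the distance $N$ if and only if $w\ge0$, and
then it is a global minimum.}

Statements (I) and (II) are the main result of this paper.  To prove
(II) we must realize any trial pair by actual states of the fluid.  This
takes three steps.

The first step is to simplify the pair.  Both $A$ and $\av D$ depend on
$\Ga$ only through its projection on $\Sigma$ and its speed $|\Ga'|$.
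Cut the period into short intervals, and on each add to the projection an
out-and-back detour that restores the lost length.  This gives a plane
curve with the original speed, uniformly close to the projection.

By approximation of $\Ga$ in $H^1$ and bounded approximation of $\tau$,
we may next assume that the pair is smooth and strictly admissible, that
$\Ga_0$ and $\Ga$ avoid the walls, and that $\Ga$ is immersed with
finitely many transverse double points.  At a double point, reverse the
direction in which one of the two loops is traversed, carrying $\tau$
along.  This changes neither $A$ nor $\av D$.  It turns the crossing into
two corners, which are separated and rounded at arbitrarily small cost,
and it changes the winding number by an even integer.  We end with a
simple curve of odd winding number, which is therefore $\pm1$.  Reversing
it if necessary, we obtain a curve isotopic to $\Ga_0$.

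The second step concerns the velocity.  We claim that if $X$ commutes
with the reflection $y\to-y$, then the choice $\bfV=\Lambda\Ga'$ on every
line gives a state on the sheet.  The form
$\omega=X^*(\bfv\cdot d\bfx)-\bfv_0\cdot d\bfx$ is then invariant under
the reflection, and $\omega_\vartheta$ has zero mean on each line.  Since
$i_{\bfb_0}d\zeta$ and $L_{\bfb_0}\zeta$ differ by an exact form, we need
to solve
$$
\omega=\nu\,\p_\vartheta\zeta+(\nu'\zeta_\vartheta+\alpha S')\,d\psi_0+d\beta .
$$
The part of $\omega$ with zero mean in $\vartheta$ is matched by
integrating in $\vartheta$, first for $\zeta_y$ and a mean-free
$\zeta_\vartheta$, then for $\zeta_\psi$.  The mean part is
$\bar\omega_\psi d\psi_0+\bar\omega_ydy$.  Here $\bar\omega_y$ is odd in
$y$, so it equals $\p_y\beta$ for a periodic $\beta(\psi_0,y)$.  What
remains is a multiple of $d\psi_0$.  It is supplied by $\alpha$ and a
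$\vartheta$-independent $\zeta_\vartheta$, because $S'^2+\nu'^2>0$.

The third step is to construct $X$.  Take an isotopy $F_u$ of $\Sigma$,
$0\le u\le1$, with $F_0$ the identity and $F_1\circ\Ga_0=\Ga$.  Extend
the trial $\tau$ to a smooth, strictly admissible $\tau_1$ on $\Sigma$,
and put $\tau_u=(1-u)\tau_0+u\tau_1$.  Choose a smooth weight
$f(\psi_0)>0$ and a smooth even cutoff $0\le u(\eta)\le1$ supported in
$|\eta|<1$.  For $\bfa\in\Sigma$ and small $h$, put $\eta=y/(hf)$ and
\begin{gather*}
X(\bfa,y)=\Big(\bfx,\ h\int_0^\eta k(\bfx,\eta')\,d\eta'\Big),\quad
\bfx=F_{u(\eta)}(\bfa),\\
k(F_u(\bfa),\eta)=\frac{f(\bfa)\,\tau_u(\bfa)\,\rho_0(\bfa)R(\bfa)}
 {R(F_u(\bfa))\det\nabla F_u(\bfa)},\quad u=u(\eta).
\end{gather*}
This is the composition of the diffeomorphisms
$(\bfa,y)\to(\bfa,\eta)\to(\bfx,\eta)\to X$.  Multiplying their Jacobians
shows that the specific volume is exactly $\tau_u$.

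Outside the layer $|\eta|<1$ the formula reduces to
$(\bfa,\,y+hg(\bfa)\,{\rm sgn}\,y)$ with a smooth $g$.  To make it
periodic, multiply ${\rm sgn}\,y$ by a fixed even cutoff equal to one
near $y=0$.  For small $h$ the result is a diffeomorphism of $\Omega$
commuting with the reflection.  Scaling $u$ down to zero deforms it to
the identity.  We give it the velocity $\bfV=\Lambda\Ga'$.

The variable $\eta$ is constant on each field line.  A line in the layer
is mapped to its image under $F_u$, up to a displacement in $y$ that is
$O(h)$ together with its derivative.  A line outside the layer is
perturbed by $O(h)$, so $A-A_0$ and $D$ are $O(h^2)$ there by
Eq.~\re{AP}.  Equation \re{H} becomes
$$
H-H_0=h\int_\Sigma f\rho_0R\int_{-1}^1(A_u-A_0)\,d\eta+O(h^2),
$$
where $A_u$ is the action of the line through $\bfa$ after it is moved
by $F_u$ and given the volume $\tau_u$.  The same formula holds for
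$\int\rho D$, with $\av D$ in place of $A_u-A_0$, and $N=O(h)$.  Now let
$h\to0$, then let $u\to1$ on $|\eta|<1$, and finally concentrate $f$ on
the chosen line.  The ratio in Eq.~\re{exact} tends to $(A-A_0)/\av D$.
The opposite inequality was obtained in (I), and (II) is proved.

The construction also shows why a condition like \re{adm} is needed when
$\la\ne0$.  Let an arc of length $l$ on $\Ga_0$ be traversed in a
parameter interval $l^3$, with $\tau=l^{-2}$ there, and stretch the
parameter uniformly on the rest.  As $l\to0$, the first term of
Eq.~\re{A} changes by $O(l)$ while $\av{\Ga'^2}\to\infty$.  Hence
$A-A_0\to-\la c/2<0$.  If near-vacuum is allowed, no symmetric
equilibrium with flow is a local energy minimum in the distance $N$.

We can now give a precise meaning to $W$, which is the second variation
$\delta^2H$ on the sheet minimized over $\alpha$.  Let $w_\delta$ be the
infimum \re{w} restricted to pairs with $D\le\delta^2$ everywhere.  Put
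$$
\wl=\inf\frac{W}{2\int\rho_0D_2},\qquad
D_2=(\delta\psi)^2+\frac{(\delta\tau)^2}{4\tau_0},
$$
where $\delta\psi=-\bfxi\cdot\nabla\psi_0$ and
$\delta\tau=\tau_0\nabla\cdot\bfxi-\bfxi\cdot\nabla\tau_0$.

(III) {\em For a symmetric equilibrium, $w_\delta\to\wl$ as
$\delta\to0$.  Thus if $W$ is uniformly positive, $\wl>0$, there is a
$\delta>0$ such that estimate \re{estimate} holds for all states on the
sheet with $\max D\le\delta^2$.}

Only the density and the label must stay uniformly close to equilibrium.
No bound is assumed on $\bfv$, $\bfB$, or any derivative.

The inequality $w_\delta\le\wl$ follows from Eq.~\re{H} at small
amplitude.  For the converse, write $\Ga=\Ga_0+\bfxi$ and
$\tau=\tau_0(\Ga_0)+\chi$.  The first variation of $A$ vanishes by
Eq.~\re{balance}, and the second is
\begin{align*}
Q={}&\big\langle e_{\tau\tau}\chi^2+2\chi\,\bfxi\cdot\nabla\Pi
 +\bfxi\cdot(\tau_0\nabla\nabla\Pi+\nabla\nabla\phi)\cdot\bfxi\\
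&+\rho_0|\bfxi'-\chi\bfB_0|^2-\la^2\bfxi'^2\big\rangle
 +4\la^2\av{\bfb_0\cdot\bfxi'}^2/\av{\bfb_0^2}.
\end{align*}
We first show that, on every line and for $\bfxi$ tangent to $\Sigma$,
\begin{equation}
Q\ge2\wl\av{D_2},
\label{Q}
\end{equation}
with $\delta\tau=\chi-\bfxi\cdot\nabla\tau_0$ in $D_2$.

As in Ref.~\cite{BFKK}, we use short waves in $y$.  Extend a smooth pair
$(\bfxi,\chi)$ from an interior line to $\Sigma$.  Take $f(\psi_0)$
supported near that line, and consider the flow of the vector field
$$
\bfxi_n=f\bfxi\cos ny+\frac{\rho_0f\chi-\nabla\cdot f\bfxi}{n}\,\sin ny\ \p_y .
$$
It commutes with the reflection, so the second step above puts it on the
sheet with $\bfV=\Lambda\Ga'$.  By Eq.~\re{H},
$\delta^2H=\int\rho_0Q(\bfxi_n,\tau_0\nabla\cdot\bfxi_n)$, and
$\tau_0\nabla\cdot\bfxi_n=f\chi\cos ny$.  As $n\to\infty$ this tends to
$\frac12\int\rho_0f^2Q(\bfxi,\chi)$, and the integral of $D_2$ behaves in
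the same way.  Concentrating $f$ gives Eq.~\re{Q}.  It extends by
continuity to lines on the wall and to $\bfxi\in H^1$, $\chi\in L^2$.

Now take a trial pair with $D\le\delta^2$.  The detours of the first step
make it planar, at the price of doubling $\delta$.  We may assume
$A-A_0\le|\wl|\av D$, since otherwise there is nothing to prove.
Equations \re{P}, \re{Mlow} and \re{AP} then give
$\av{|\Ga'-\bfb_0(\Ga)|^2}\le C\av D$.  Therefore the periodic function
$\vartheta(\Ga(\sigma))-\nu(\psi)\sigma$ has a derivative of mean square
at most $C\av D$.  Shift the origin of $\Ga_0$ to remove its mean.  The
Poincar\'e and Sobolev inequalities on the circle yield
$$
d^2\equiv\av{\bfxi^2+\bfxi'^2+\chi^2}\le C\av D,\qquad
|\bfxi|+|\chi|\le C\delta .
$$
The part of $\Ga'^2/2\tau$ beyond first order is exactly
$|\bfxi'-\chi\bfB_0|^2/2\tau$.  The last term of Eq.~\re{A} is a smooth
function of $\av{\Ga'^2}=\av{\bfb_0^2}+O(d)$.  Taylor's formula thus
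gives
$$
A-A_0=Q/2+O(\delta d^2),\qquad\av D=\av{D_2}+O(\delta d^2).
$$
With Eq.~\re{Q}, this shows that $A-A_0\ge(\wl-C\delta)\av D$ and proves
(III).

The criterion can be solved in closed form for a plane atmosphere with
$\phi=\phi(z)$, field and flow along $x$, and period $\ell$ in $x$.  Take
$\psi_0=\phi$, and let the subscript $\psi$ mark equilibrium values at
the level $\phi=\psi$.  Then $\bfG=(1-\la^2\tau_\psi)B_\psi\bfe_x$, and
Eq.~\re{M} becomes
\begin{align}
M={}&e(\tau,S)+[\Pi(z)-B_\psi^2/2]\,\tau+\phi(z)\nonumber\\
&-e_\psi-p_\psi\tau_\psi-\psi
 -\frac{\la^2B_\psi^2(\tau-\tau_\psi)^2}{2(1-\la^2\tau)} .
\label{slab}
\end{align}

Here {\em $w\to\inf M/D$ as $\ell\to\infty$}, so the explicit condition
\re{explicit} is sharp.  To see this, let a trial line spend a fraction
$\ep$ of its period at a given $(z,\tau)$, with
$\Ga'=\tau\bfG/(1-\la^2\tau)$.  Let it spend the rest at its own level,
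apart from two connecting segments of unit duration, with $\Ga'$
adjusted by $O(\ep+1/\ell)$ so that it closes.  Equation \re{AP} gives
$A-A_0=\ep M+O(\ep^2+1/\ell)$, while $\av D=\ep D+O(1/\ell)$.  Now let
$\ell\to\infty$ and then $\ep\to0$.

The Hessian of Eq.~\re{slab} in $(\phi,\tau)$ is positive when
$$
c_*^2\equiv c_s^2-\frac{v_0^2v_A^2}{v_A^2-v_0^2}>0,\qquad
-\frac{d\ln\rho_0}{d\phi}>\frac1{c_*^2},
$$
where $c_s$ and $v_A$ are the sound and Alfv\'en speeds.  At $v_0=0$ this
is Newcomb's linear criterion \cite{Newcomb}; the linear problem with
flow was studied by Adam \cite{Adam}.  At $B=0$, $M$ is the available
potential energy density of Ref.~\cite{Andrews}.  The last term of
Eq.~\re{slab} is bounded by $C\mu D$ for small constant $\mu$.  So if the
static atmosphere satisfies \re{explicit}, it continues to do so with
any flow profile below a fixed Alfv\'en Mach number, however strong its
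shear.

As an example, take a static ideal gas with exponent $\gamma$,
$p_0=\rho_0$ and $B_0^2/2=ap_0$, where $a>0$.  Then
$\rho_0\propto\exp[-\phi/(1+a)]$.  With $r=\rho_0(z)/\rho_\psi$, the
minimum of $M$ over $\tau$ is
$$
\Phi(r)=\frac{\gamma}{\gamma-1}\Big\{[(1+a)r-a]^{1-1/\gamma}-1\Big\}
 -(1+a)\ln r
$$
for $r>a/(1+a)$.  For other $r$, the limit of $M/\tau$ as $\tau\to\infty$
is not positive.  The derivative $\Phi'$ has the sign of the convex
function $r^\gamma-(1+a)r+a$, which vanishes at $r=1$.  If $\gamma>1+a$,
then $\Phi$ has a nondegenerate zero minimum at $r=1$, increases for
$r>1$, and has a single maximum in $r<1$.  Let
$r_*=\min\rho_0/\max\rho_0$.  By compactness and the growth of $M$ at
small and large $\tau$, condition \re{explicit} is equivalent to
\begin{equation}
\gamma>1+a,\qquad r_*>\frac a{1+a},\qquad\Phi(r_*)>0 .
\label{parker}
\end{equation}
The first inequality is Parker's \cite{Parker}.  By Eqs.~\re{P} and
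\re{H}, it makes $W$ uniformly positive for any height and any $\ell$.
The other two limit the height.  Beyond that limit, and for long $\ell$,
we have $w<0<\wl$.  By (II), states of lower energy then lie arbitrarily
close to an equilibrium with $W>0$.

Finally, we ask whether the restriction on the initial perturbation can
be dropped.  That leaving the sheet may matter has been emphasized before
\cite{ZBQ,YM}.  Take the last example in a periodic box, with a
nonconstant periodic $\phi(z)$ of small enough range for \re{parker} to
hold.  The shell geometry served only to construct $\bfG$ and to bound
$M$, and both are now explicit.  So (I) and its first extension apply,
and $\delta^2H$ dominates the squared $L^2$ norm of
$(\delta\rho,\delta s,\delta\bfv,\delta\bfB)$.

(IV) {\em This equilibrium is Lyapunov unstable.  Add to it the uniform
field $\ep\,\bfe_z$.  There are $T_*,v_*>0$, independent of
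$\ep\in(0,1]$, such that the solution stays smooth up to $t=T_*/\ep$, and
$\|v_x\|_{L^2}\ge v_*$ at that time.}

Thus neither $W>0$ nor the static energy principle \cite{BFKK} implies
stability to arbitrary small perturbations, contrary to
Ref.~\cite{Isichenko}.  The added field changes the vertical flux and
violates $\bfB\cdot\nabla s=0$, both by $O(\ep)$.

The solution depends only on $z$ and $t$.  Let $m$ be the mass
coordinate and $Z(m,t)$ the height, and put $\tau=Z_m$, $u=v_x$,
$b=\tau B_x$ and $Y=(Z,\tau,b)$.  Define
$$
U(Y,m)=e(\tau,s_0(m))+b^2/2\tau+\phi(Z),
$$
which is strictly convex in $(\tau,b)$.  With dots for derivatives in
$T=\ep t$, Eqs.~\re{mhd} become
\begin{equation}
\ep^2\ddot Z=\p_mU_\tau-U_Z,\qquad\dot u=\p_mU_b,\qquad\dot b=u_m .
\label{1d}
\end{equation}
Initially $u$, $\dot Y$, $\ddot Z$, $\dddot Z$ and $\ddot u$ vanish, and
$\dot u=\p_mB_0\not\equiv0$.  We estimate time derivatives, as is usual
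for such singular limits \cite{BK}.  From here on, norms and integrals
are in $m$, and primes on $U$ denote derivatives in $Y$.

At $T=0$, for a large enough constant $C_0$,
\begin{equation}
\int U''(\Xi,\Xi)+C_0\eta^2\ge C^{-1}\big(\|\xi\|_{H^1}^2+\|\eta\|_{H^1}^2\big),
\label{coercive}
\end{equation}
where $\Xi=(\xi,\xi_m,\eta_m)$.  Indeed, for $\eta=0$ the left side is
$\delta^2H$ for a vertical displacement.  It is positive unless
$\xi\phi'=0$ and $(\rho_0\xi)'=0$, that is, unless $\xi=0$.  If
\re{coercive} failed for all $C_0$ and $C$, a normalized sequence would
have $\eta\to0$ in $L^2$.  Lower semicontinuity would then force
$\xi\to0$ in $L^2$, and strict convexity would force
$\xi_m,\eta_m\to0$, a contradiction.  Inequality \re{coercive} persists
while $Y$ is uniformly close to $Y(0)$.

Since $\ddot Y=(\ddot Z,\ddot Z_m,\dot u_m)$, the quantity
$$
E=\int\ep^2\dddot Z^2+\ddot u^2+U''(\ddot Y,\ddot Y)+C_0\dot u^2
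$$
then controls $\ep\dddot Z$ and $\ddot u$ in $L^2$, and $\ddot Z$ and
$\dot u$ in $H^1$.  Its initial value does not depend on $\ep$.
Differentiate the first two equations \re{1d} twice, multiply them by
$\dddot Z$ and $\ddot u$, and integrate.  The result is
\begin{align}
&\frac d{dT}\Big[E+2\int U'''(\dot Y,\dot Y,\ddot Y)\Big]\label{E}\\
&=\int5U'''(\dot Y,\ddot Y,\ddot Y)+2U''''(\dot Y,\dot Y,\dot Y,\ddot Y)
 +2C_0\dot u\ddot u .\nonumber
\end{align}

Suppose that $E\le E(0)+1$ and $Y$ is close to $Y(0)$ on an interval
$[0,T]$ with $T\le1$.  Then $\|\dot Y\|_{L^2}\le CT$.  Equations \re{1d}
bound $\p_mU_\tau$ and $\p_mU_b$ in $H^1$, and their time derivatives in
$L^2$.  Inverting $(\tau,b)\to(U_\tau,U_b)$, we find that $Y_m$ is
bounded in $L^\infty$ and $\dot Y$ in $H^1\subset L^\infty$.  Hence
$|Y-Y(0)|\le CT$, and Eq.~\re{E} gives $E\le E(0)+CT$.

Both suppositions are thereby improved up to a time $T_1$ independent of
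$\ep$.  The first spatial derivatives of all fields stay bounded, and
the density stays between positive constants.  A smooth solution of a
symmetric hyperbolic system continues as long as this is so
\cite{Majda}, so it exists up to $T_1$.  Since $\ddot u$ is bounded,
$\|u-T\p_mB_0\|_{L^2}\le CT^2$.  A small fixed $T_*\le T_1$ proves (IV).

Several things are not proved here.  The estimates are a priori, and do
not assert that smooth solutions exist for all time.  With flow they
require the density bound \re{adm}, and flows across the field are not
treated.  Without symmetry, $w>0$ is shown only to be sufficient.  Last,
$w<0$ means that the energy has no local minimum on the sheet, not that
a growing solution has been found.  The conjecture of
Ref.~\cite{Isichenko} that an indefinite $W$ always leads to instability
is therefore not decided by these results.

\end{document}
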